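\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\FH}{\mathcal FH}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{assumption}{Assumption}

\title[Nonexistence of scattering states]{A short proof of the nonexistence of
scattering states for inhomogeneous nonlinear Schr\"odinger equations without
gauge invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Grira, Miyazaki and Tayachi proved that inhomogeneous nonlinear Schr\"odinger
equations with a coercive nonlinearity have no nonzero scattering states below a
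Strauss-type exponent. We give a short proof of their theorem. Young's inequality
shows that every global solution lies in a weighted spacetime $L^p$ space, and
H\"older's inequality then makes any scattering state orthogonal to all translates
of a Gaussian. The proof needs no asymptotic expansion of the free evolution and no
division into cases. The same two estimates also exclude global solutions for small
multiples of any nonzero localized datum.
\end{abstract}

\maketitle

\section{Introduction}

We study the large-time behavior of solutions to the Cauchy problem
\begin{equation}\label{INLS}\tag{INLS}
\begin{cases}
i\partial_tu+\frac12\Delta u=K(x)F(u),& (t,x)\in\R\times\R^N,\\
u(0,x)=u_0(x),& x\in\R^N,
\end{cases}
\end{equation}
in any dimension $N\ge1$, with complex-valued $u$, $K$ and $F$. The size of $K$ is
described by the weight
\[
w(x)=|x|^{-b_0}\jb{x}^{-(b_\infty-b_0)},\qquad
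0\le b_0\le b_\infty<\min(2,N),
\]
where $\jb{x}=(1+|x|^2)^{1/2}$.

\begin{assumption}
There are $p>1$, $c,C>0$ and $\varphi\in\R$ such that, for a.e.\ $x\in\R^N$ and all
$z,z'\in\C$,
\begin{itemize}
\item[(A0)] $|K(x)|\le Cw(x)$;
\item[(A1)] $F(0)=0$ and $|F(z)-F(z')|\le C(|z|+|z'|)^{p-1}|z-z'|$;
\item[(A2)] $\operatorname{Re}\bigl(e^{i\varphi}K(x)F(z)\bigr)\ge c\,w(x)|z|^p$.
\end{itemize}
\end{assumption}

These are the hypotheses of Grira, Miyazaki and Tayachi \cite{GMT}, who write (A2)
in an equivalent form with an intermediate weight $\kappa\gtrsim w$. We also adopt
their class of solutions. Let $U(t)=e^{it\Delta/2}$, let $L^{r,2}$ be the Lorentz
space, and let $\FH^\alpha$ be the space normed by $\|\jb{x}^\alpha\phi\|_{L^2}$. Put
\begin{equation}\label{q0r0}
q_0=\frac{4(p+1)}{N(p-1)+2b_0},\qquad r_0=\frac{N(p+1)}{N-b_0}.
\end{equation}

\begin{defi}[Solution]
A solution to \eqref{INLS} on an interval $I\ni0$ is a function
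$u\in C(I;L^2)\cap L^{q_0}_{\rm loc}(I;L^{r_0,2})$ such that
\begin{equation}\label{duhamel}
u(t)=U(t)u_0-i\int_0^tU(t-\tau)KF(u(\tau))\,d\tau,\qquad t\in I.
\end{equation}
\end{defi}

\subsection{Main results}

Denote by $p_{\rm st}(b)$ the positive root of
\[
Np^2-(N+2-2b)p-2=0.
\]
Our aim is a short proof of the following result, which is \cite[Theorem 1.2]{GMT}.

\begin{thm}[Nonexistence of scattering states]\label{main}
Let $0\le b_0\le b_\infty<\min(2,N)$, and suppose that {\rm(A0)--(A2)} hold with
$1<p<p_{\rm st}(b_\infty)$. Let $u$ solve \eqref{INLS} on $[0,\infty)$ with
$u_0\in\FH^\alpha$, where $\alpha>0$ and
\[
\alpha\ge\frac{2-b_\infty}{p-1}-\frac N2 .
\]
Let $u_+\in L^2$. Then $u_+=0$ in each of the following situations:
\begin{itemize}
\item[(i)] $p\le2$ and $\|u-U(\cdot)u_+\|_{L^\infty(T,\infty;L^2)}\to0$ as $T\to\infty$;
\item[(ii)] $p>2$ and
$T^{\frac{N(p-2)}{4p}}\|u-U(\cdot)u_+\|_{L^{\frac{4p}{N(p-2)}}(T,\infty;L^p)}\to0$
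as $T\to\infty$.
\end{itemize}
The same is true in the negative time direction.
\end{thm}

\begin{rem}[Weaker hypotheses]
Part (ii) is stated in \cite{GMT} with the further assumption $u_+\in L^{p/(p-1)}$,
which we do not need. The proof gives two other improvements.

First, by Lemma \ref{lem:pairing}, weak $L^2$ convergence of $U(-t)u(t)$ to $u_+$
already forces $u_+=0$, in the whole range $1<p<p_{\rm st}(b_\infty)$.

Second, the weight on the data serves only to ensure $\jb{x}^{-\delta}u_0\in L^1$,
with $\delta$ as in \eqref{exponents}. The weaker condition
$\alpha>\frac{N(p-1)}2+b_\infty-1$ is therefore sufficient.
\end{rem}

The estimates behind Theorem \ref{main} hold for every global solution, whether or
not it scatters. This leads to the following by-product.

\begin{cor}[Nonexistence of global solutions for small data]\label{cor}
Let $K$, $F$, $p$ and $\alpha$ be as in Theorem \ref{main}, and let
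$\phi\in\FH^\alpha\setminus\{0\}$. For all sufficiently small $\varepsilon>0$,
\eqref{INLS} has no solution on $[0,\infty)$ with $u_0=\varepsilon\phi$.
\end{cor}

For $p_{\rm st}(b_\infty)<p\le1+(4-2b_0)/N$, small data in $\FH^1$ give global
scattering solutions \cite[Theorem 1.7 and Corollary 1.8]{GMT}. That complementary
result is a separate contraction argument, which we neither use nor reprove.

\subsection{Examples and comparison with previous works}

The basic example is $K(x)=\mu|x|^{-b}$, $F(z)=|z|^p$ with $\mu\ne0$, where
$b_0=b_\infty=b$ and $\varphi=-\arg\mu$. For constant $K$ and $p=1+2/N$, scattering
was excluded by Shimomura \cite{Sh} and by Shimomura and Tsutsumi \cite{ST} when
$N=2$, and by Masaki and Miyazaki \cite{MM} in every dimension. Miyazaki and Sobajima
\cite{MS} reached the full range $p<p_{\rm st}(0)$, and \cite{GMT} extends their
proof to variable $K$.

The papers \cite{MS,GMT} are the closest to this one. They estimate the integral
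$I(R)$ of $w|u|^p$ over $\{t+|x|^2\lesssim R^2\}$ from both sides. The upper bound
comes from a test function. It has three forms, according to the sign of
$\alpha-N/2$, and is applied separately on the two sides of
$p=1+(2-b_\infty)/N$. The lower bound is the longest step. It uses the factorization
$U(t)=M(t)D(t)\mathcal FM(t)$ to split $u$, on a truncated cone adapted to
$\widehat{u_+}$, into a leading profile and two errors. Each error is estimated once
for $p\le2$ and once for $p>2$, where the Hausdorff--Young inequality is needed.

We keep the test-function method, and the exponents $\gamma$ and $\delta$ below are
those of \cite{MS,GMT}. We make two changes. First, we put a power of
$1+t+|x|^2$ into the test function. The resulting bound does not depend on $R$, so
there are no growth rates to compare, and the cases in $\alpha$ and $p$ disappear.
Second, we move the free evolution from the unknown function $u_+$ to a Gaussian, on
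which it is explicit. The analysis of the profile and its errors is then replaced by
H\"older's inequality. Since the weighted bound holds on all of space, the Gaussian
does not have to be truncated.

The tools themselves are classical. The test-function method is that of Mitidieri
and Pohozaev \cite{MP} and Zhang \cite{Z}, and polynomially decaying test functions
appear, for instance, in \cite{DF}. Pairing with a free wave in order to exclude
scattering goes back to Glassey \cite{G}, Strauss \cite{S} and Barab \cite{B}. For
wave equations, H\"older's inequality against a special linear solution is used by
Yordanov and Zhang \cite{YZ} and by Ikeda, Sobajima and Wakasa \cite{ISW}.

Concerning Corollary \ref{cor}, small-data blow-up for $K\equiv1$ and $F(z)=|z|^p$
was proved under sign conditions by Ikeda and Wakasugi \cite{IW} for $p\le1+2/N$,
and by Ikeda and Inui \cite{II} for $p<1+4/N$ and slowly decaying data; see also
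\cite{FO}. We know of no earlier result for small compactly supported data when
$1+2/N<p<p_{\rm st}(0)$.

Section \ref{sec:pre} records the exponents, the weak form of the equation and the
evolution of a Gaussian. Theorem \ref{main} is proved in Section \ref{sec:proof}.
Appendix \ref{app} proves Corollary \ref{cor} and plays no part in the proof of the
theorem.

\section{Preliminaries}\label{sec:pre}

From now on the hypotheses of Theorem \ref{main} on $K$, $F$, $p$ and $u_0$ are in
force, and $u$ is a solution on $[0,\infty)$. We write $p'=p/(p-1)$ and
$(g,h)=\int_{\R^N}g\bar h\,dx$. Double integrals are taken over
$[0,\infty)\times\R^N$. We set
\[
b=b_\infty,\qquad f=KF(u),\qquad \rho(t,x)=(1+t+|x|^2)^{1/2},
\]
so that $w\ge\jb{x}^{-b}\ge\rho^{-b}$.

\subsection{Exponents}

Let
\begin{equation}\label{exponents}
\gamma=N-\frac{2-b}{p-1},\qquad \delta=N+1-b-\frac{Np}2 .
\end{equation}
The hypothesis on $\alpha$ reads $\alpha+\gamma\ge N/2$. Expanding gives
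\[
2(p-1)(\delta-\gamma)=2(p+1)\delta-2(N-b)=2+(N+2-2b)p-Np^2,
\]
and the right-hand side is positive because $p<p_{\rm st}(b)$. Hence
\begin{equation}\label{strauss}
\delta>\gamma,\qquad \delta>0,\qquad N(p-1)+2b<2+\frac2p<4 .
\end{equation}

\subsection{The weak formulation}

The function $f$ is locally integrable on $[0,\infty)\times\R^N$, and every compactly
supported $\psi\in C^2([0,\infty)\times\R^N)$ satisfies
\begin{equation}\label{weak}
\iint f\psi=\iint u\Bigl(-i\partial_t\psi+\frac12\Delta\psi\Bigr)
-i\int_{\R^N}u_0\,\psi(0,x)\,dx .
\end{equation}
This is standard, and we recall the reason. We have $|f|\lesssim|x|^{-b_0}|u|^p$ and
$1/r_0'=b_0/N+p/r_0$. Since $|x|^{-b_0}\in L^{N/b_0,\infty}$ (read $L^\infty$ if
$b_0=0$), H\"older's inequality in Lorentz spaces \cite{O} gives
\begin{equation}\label{lorentz}
\|f(t)\|_{L^{r_0',2}}\lesssim\|u(t)\|_{L^{r_0,2}}^p .
\end{equation}
Here $1<r_0'<2$, and $q_0>p+1$ by \eqref{strauss}. Thus $f$ is locally integrable in
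time with values in $L^1+L^2\subset H^{-N}$. We may therefore differentiate
\eqref{duhamel} in $H^{-N-2}$ and integrate by parts against a smooth $\psi$.
Approximation extends \eqref{weak} to $\psi\in C^2$.

\subsection{Free evolution of a Gaussian}

For $y\in\R^N$ let $g_y(x)=e^{-|x-y|^2/2}$ and
\[
G_y(t)=U(t)g_y=(1+it)^{-N/2}\exp\Bigl(-\frac{|x-y|^2}{2(1+it)}\Bigr).
\]
Constants may depend on $y$. For $t\ge1$ and $x=y+t\xi$ we have
\begin{equation}\label{pointwise}
|G_y(t,x)|\le t^{-N/2}e^{-|\xi|^2/4},\qquad \rho(t,x)\lesssim t\jb{\xi}.
\end{equation}
Integrating in $\xi$, we obtain, for $a\ge0$ and $1<r<\infty$,
\begin{equation}\label{gauss}
\|\rho^aG_y(t)\|_{L^{r'}}\lesssim t^{\,a+\frac N2-\frac Nr},\qquad t\ge1 .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

The two lemmas of this section assume nothing about the behavior of $u$ as
$t\to\infty$.

\begin{lem}[Weighted spacetime bound]\label{lem:weighted}
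For every $\sigma>\gamma$ there is a constant $C_\sigma$, independent of $u$, such
that
\[
\iint w|u|^p\rho^{-\sigma}\le C_\sigma\bigl(1+\|u_0\|_{\FH^\alpha}\bigr).
\]
\end{lem}

\begin{proof}
For $R>1$ let $\chi=(1-\rho/R)_+^{2p'}$ and $\psi=\rho^{-\sigma}\chi$. Then $\psi$ is
$C^2$ and compactly supported. We have $|\nabla\rho|\le1$ and
$|\partial_t\rho|+|\Delta\rho|\lesssim1/\rho$, and $1/R\le1/\rho$ on the support of
$\chi$. Hence, uniformly in $R$,
\[
|\partial_t\psi|+|\Delta\psi|\lesssim\rho^{-\sigma-2}(1-\rho/R)_+^{2p'-2}
=\rho^{-\sigma-2}\chi^{1/p}.
\]
Apply Young's inequality to the product of $\rho^{-b/p}|u|\chi^{1/p}$ and
$\rho^{b/p-2}$. Since $\rho^{-b}\le w$ and $(b/p-2)p'=\gamma-N-2$, this gives
\[
|u|\bigl(|\partial_t\psi|+|\Delta\psi|\bigr)
\le\frac c2\,w|u|^p\psi+C\rho^{\gamma-\sigma-N-2},
\]
with $c$ as in (A2). Now multiply \eqref{weak} by $e^{i\varphi}$ and take real parts.
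By (A2), the left-hand side is at least $c\iint w|u|^p\psi$. In particular this
integral is finite, so we may absorb half of it and obtain
\[
\frac c2\iint w|u|^p\psi
\le C\iint\rho^{\gamma-\sigma-N-2}+\int_{\R^N}|u_0|\jb{x}^{-\sigma}\,dx .
\]
After integration in $t$, the first term on the right is a multiple of
$\int\jb{x}^{\gamma-\sigma-N}dx<\infty$. The second is at most
$C\|u_0\|_{\FH^\alpha}$ by the Cauchy--Schwarz inequality, because
$\alpha+\sigma>N/2$. Let $R\to\infty$ and use monotone convergence.
\end{proof}

\begin{lem}[Pairing with a Gaussian]\label{lem:pairing}
For every $y\in\R^N$,
\[
\int_1^\infty|(u(t),G_y(t))|^p\,\frac{dt}t<\infty .
\]
\end{lem}

\begin{proof}
Let $a=(b+\delta)/p>0$. Then $a+\frac N2-\frac Np=\frac1p$, so H\"older's inequality
and \eqref{gauss} give
\[
|(u(t),G_y(t))|^p\le\|\rho^aG_y(t)\|_{L^{p'}}^p\|\rho^{-a}u(t)\|_{L^p}^p
\lesssim t\int_{\R^N}w|u|^p\rho^{-\delta}\,dx
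\]
for $t\ge1$. Since $\delta>\gamma$, Lemma \ref{lem:weighted} applies with
$\sigma=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $v=u-U(\cdot)u_+$, $r=\max(2,p)$ and $\frac2q=\frac N2-\frac Nr$. Then
$2<q\le\infty$ by \eqref{strauss}, and both (i) and (ii) say that
\[
T^{1/q}\|v\|_{L^q(T,\infty;L^r)}\to0\qquad(T\to\infty).
\]
Fix $y\in\R^N$. Since $U(t)$ is unitary, $(u_+,g_y)=(u(t)-v(t),G_y(t))$. Hence
\eqref{gauss} with $a=0$ gives
\[
|(u_+,g_y)|\le|(u(t),G_y(t))|+Ct^{2/q}\|v(t)\|_{L^r},\qquad t\ge1 .
\]
Averaging over $T<t<2T$ and using H\"older's inequality in $t$, we get
\[
|(u_+,g_y)|\lesssim
\Bigl(\int_T^{2T}|(u(t),G_y(t))|^p\,\frac{dt}t\Bigr)^{1/p}
+T^{1/q}\|v\|_{L^q(T,2T;L^r)} .
\]
As $T\to\infty$, the first term tends to zero by Lemma \ref{lem:pairing}, and the
second by hypothesis. Thus $(u_+*g_0)(y)=(u_+,g_y)=0$ for every $y$. Since
$\widehat{g_0}$ vanishes nowhere, $u_+=0$.

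For negative times, apply this result to $\overline{u(-t)}$. This function solves
\eqref{INLS} with coefficient $\overline K$ and nonlinearity
$z\mapsto\overline{F(\bar z)}$, which satisfy (A0)--(A2) with phase $-\varphi$.
\end{proof}

\appendix
\section{Proof of Corollary \ref{cor}}\label{app}

We use the Strichartz estimates in Lorentz spaces \cite[Theorem 10.1]{KT}. Call
$(q,r)$ admissible if $2<q,r<\infty$ and $\frac2q=\frac N2-\frac Nr$. For admissible
pairs $(q,r)$ and $(\tilde q,\tilde r)$ one has
$\|U(\cdot)\phi\|_{L^q(\R;L^{r,2})}\lesssim\|\phi\|_{L^2}$ and, uniformly in $T>0$,
\[
\Bigl\|\int_0^tU(t-\tau)h(\tau)\,d\tau\Bigr\|_{L^\infty(0,T;L^2)\cap L^q(0,T;L^{r,2})}
\lesssim\|h\|_{L^{\tilde q'}(0,T;L^{\tilde r',2})}.
\]

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\phi\ne0$, we can fix $y$ with $(\phi,g_y)\ne0$. Let $s=N/2-\gamma$, which is
positive by \eqref{strauss}. Suppose that $u$ is a solution on $[0,\infty)$ with
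$u_0=\varepsilon\phi$ and $0<\varepsilon\le1$, and put $m(t)=(u(t),G_y(t))$. We bound
$|m|$ from above and from below, with constants independent of $\varepsilon$ and $u$.

By \eqref{duhamel}, $m$ is locally absolutely continuous and $m'=-i(f,G_y)$. By Lemma
\ref{lem:pairing}, $m(t_n)\to0$ along some sequence $t_n\to\infty$. Since
$|f|\lesssim w|u|^p$, Lemma \ref{lem:weighted} gives, for $\sigma>\gamma$,
\[
|m(T)|\le\int_T^\infty\!\!\int_{\R^N}|f||G_y|\,dx\,dt
\lesssim\sup_{t\ge T}\|\rho^\sigma G_y(t)\|_{L^\infty}.
\]
From \eqref{pointwise} and $\rho\ge t^{1/2}$ we get
$\rho^\sigma|G_y|\lesssim t^{-\lambda}$ for $t\ge1$, where
$\lambda=\frac N2-\max(\sigma,\frac\sigma2)$. As $\sigma\downarrow\gamma$, this
exponent tends to $\min(s,\frac s2+\frac N4)>\frac s2$. Hence there is $\lambda>s/2$
such that
\begin{equation}\label{upper}
|m(T)|\lesssim T^{-\lambda},\qquad T\ge1 .
\end{equation}

Next define $(q_1,r_1)$ by \eqref{q0r0} with $b$ in place of $b_0$. Both $(q_0,r_0)$
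and $(q_1,r_1)$ are admissible, and $q_0,q_1>p+1$. By \eqref{lorentz},
$f\in L^{q_0'}_{\rm loc}([0,\infty);L^{r_0',2})$. The Strichartz estimates then show
that $X(T)=\|u\|_{L^{q_1}(0,T;L^{r_1,2})}$ is finite. Thus $X$ is continuous and
$X(0)=0$. Since $w\le|x|^{-b}$, \eqref{lorentz} also holds with $r_1$ in place of
$r_0$. Using the Strichartz estimates again, and H\"older's inequality in time, we get
\[
X(T)\le C\varepsilon+CT^\theta X(T)^p,\qquad
|m(T)-m(0)|\le CT^\theta X(T)^p,
\]
where $\theta=1-(p+1)/q_1=(p-1)s/2$.

Fix $\eta\in(0,1)$ so small that
\[
(2C)^p\eta^{p-1}<\min\Bigl\{1,\frac{|(\phi,g_y)|}{2C}\Bigr\},
\]
and let $T_\varepsilon=(\eta/\varepsilon)^{2/s}$, so that
$T_\varepsilon^\theta=(\eta/\varepsilon)^{p-1}$. The inequality for $X$ excludes the
value $2C\varepsilon$ on $[0,T_\varepsilon]$, so $X(T_\varepsilon)<2C\varepsilon$ by
continuity. Since $m(0)=\varepsilon(\phi,g_y)$, the inequality for $m$ now gives
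\[
|m(T_\varepsilon)|\ge\frac\varepsilon2|(\phi,g_y)| .
\]
If $\varepsilon\le\eta$, then $T_\varepsilon\ge1$, and \eqref{upper} yields
$\varepsilon\lesssim\varepsilon^{2\lambda/s}$. As $2\lambda/s>1$, this is impossible
for small $\varepsilon$.
\end{proof}

\end{document}
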